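\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Mixed operators: analytic boundary regularity]
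{Mixed local and nonlocal elliptic operators:\\
analytic boundary regularity and small divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B65, 35A20, 35C20, 35R11}
\keywords{Operators of mixed order, boundary regularity, analyticity,
Wiener--Hopf factorization, small divisors}

\begin{abstract}
We determine the boundary regularity, in the real analytic class, of the
solutions of the Dirichlet problem for $-\Delta+(-\Delta)^s$. For analytic
data, the quotient of a locally nontrivial solution by the distance $d$ to the
boundary is an analytic function of $x$ and $d^{2-2s}$ if and only if
$|\cos(\pi js)|\ge c^j(j!)^{2s-2}$ for some $c>0$ and all $j\ge1$. We also
treat all the remaining exponents: a logarithmic variable restores analyticity
when $s$ is rational, and a grouping of the terms makes the boundary expansion
converge when $s$ is irrational.
\end{abstract}

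\maketitle

\section{Introduction}

Our aim is to describe exactly, by convergent series, the behavior at the
boundary of the solutions of an elliptic equation of mixed order. The operator
under study is
\[
\LL:=-\Delta+(-\Delta)^s,\qquad s\in(0,1),
\]
where
\[
(-\Delta)^su(x)=c_{N,s}\,\mathrm{P.V.}\int_{\RN}
\frac{u(x)-u(x')}{|x-x'|^{N+2s}}\dd x'
\]
is normalized to have Fourier symbol $|\xi|^{2s}$. Up to the sign, $\LL$
generates the sum of a Brownian motion and an independent stable process. The
gap between the two orders will be denoted by
\[
\beta:=2-2s.
\]
Throughout, $N\ge1$, $\Omega\subset\RN$ is a bounded open set of class $C^1$
with inner unit normal $\nu$, and $d(x):=\mathrm{dist}(x,\partial\Omega)$.
Given $f\in L^2(\Omega)$, we let $u\in H^1(\RN)$ be the weak solution of
\begin{equation}\label{PB}
\begin{cases}
\LL u=f&\text{in }\Omega,\\
u=0&\text{in }\RN\setminus\Omega.
\end{cases}
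\end{equation}

The basic theory of \eqref{PB} is due to Biagi, Dipierro, Valdinoci and Vecchi
\cite{BDVV}. Their boundary regularity result \cite[Theorems 1.5 and
1.6]{BDVV} shows that $u/d$ is bounded if $\Omega$ is strictly convex and $f$
is bounded; see \cite{CKSV} for related Green function estimates in $C^{1,1}$
sets. Later works obtained H\"older continuity of the gradient up to the
boundary (see \cite{FK,BMS,SVWZ,AC}), H\"older continuity of the second
derivatives for $s<1/2$ (see \cite{FK,SVWZ}), interior estimates of any order
(see \cite{WWZ}), and expansions of the fundamental solution (see \cite{LWX}).
The optimal result in H\"older spaces was found by Abatangelo, Affili and
Cozzi \cite{AAC}. For sufficiently regular data they prove that
$u\in C^{1+\beta}(\overline\Omega)$, with an arbitrarily small loss when
$s=1/2$, and they show by one-dimensional examples that this exponent cannot
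be raised.

Thus a term of size $d^{1+\beta}$ stops the H\"older theory. For purely
nonlocal operators one goes past such an obstruction by factoring out a power
of $d$ (see \cite{Grubb,AR}) or, in the presence of a drift, by expanding to a
finite order in several powers of $d$ (see \cite{Kuk}). Here we ask for the
strongest statement of this kind. If $\LL$ is replaced by $-\Delta$ and the
data are analytic, then $u/d$ is analytic across the boundary \cite{MN}. The
natural counterpart for $\LL$ is that $u/d$ should be an \emph{analytic
function of $x$ and $d^\beta$}.
\medskip

We now state our results. We say that \emph{the data are analytic at}
$p\in\partial\Omega$ if, near $p$, the set $\partial\Omega$ is a real analytic
hypersurface and $f$ is the restriction of a function which is real analytic
in a neighborhood of $p$ in $\RN$. No convexity is required, and nothing more
is assumed away from $p$. The answer to the question above turns out to depend
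only on the following arithmetic property of $s$:
\begin{equation}\label{DIO}
\text{there exists $c>0$ such that}\quad
|\cos(\pi js)|\ge\frac{c^{\,j}}{(j!)^{2-2s}}\quad\text{for all integers }j\ge1.
\end{equation}

\begin{theorem}\label{thm.main}
Let the data be analytic at $p\in\partial\Omega$. If \eqref{DIO} holds, then
there exists a function $A$, real analytic in a neighborhood of $(p,0)$ in
$\RN\times\R$, such that
\begin{equation}\label{REP}
u(x)=d(x)\,A\big(x,d(x)^{\beta}\big)\qquad\text{for all $x\in\Omega$ near $p$.}
\end{equation}
Conversely, if \eqref{REP} holds with such a function $A$, and $u$ does not
vanish identically near $p$, then $s$ satisfies \eqref{DIO}.
\end{theorem}

Condition \eqref{DIO} holds for the rationals with odd denominator and for all
the irrationals which are not Liouville numbers, hence outside a set of
Hausdorff dimension zero. It fails for the rationals with even denominator,
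and also on a dense $G_\delta$ set. For these exponents \eqref{REP} is false
even when $\Omega$ is a ball and $f\equiv1$; see Appendix~\ref{sec.app}.

Nevertheless, a convergent expansion is available for \emph{every}
$s\in(0,1)$. For rational exponents it has the following form.

\begin{theorem}\label{thm.rat}
Let the data be analytic at $p\in\partial\Omega$, and let $s$ be rational,
with denominator $q$ in lowest terms.
\begin{itemize}
\item[(i)] If $q$ is odd, there exist functions $a_j$, real analytic in a
neighborhood of $p$, such that
\[
u=\sum_{j=0}^{(q-1)/2}a_j\,d^{\,1+j\beta}\qquad\text{in $\Omega$ near $p$.}
\]
\item[(ii)] If $q$ is even, there exists a function $A$, real analytic in a
neighborhood of $(p,0,0)$ in $\RN\times\R^2$, such that
\[
u=d\,A\big(x,\,d^{\beta},\,d^{\,q(1-s)}\log d\big)
\qquad\text{in $\Omega$ near $p$.}
\]
\end{itemize}
\end{theorem}

For instance, $u=a_0d+a_1d^{5/3}$ when $s=2/3$, and $u/d$ is an analytic
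function of $x$ and $d\log d$ when $s=1/2$. For irrational exponents, with or
without \eqref{DIO}, the expansion converges to $u$ if it is cut at suitable
places, which depend only on $s$. We set
\[
\EE:=\{k+j\beta:\ k\ge1\text{ and }j\ge0\text{ integers}\}.
\]

\begin{theorem}\label{thm.irr}
For every irrational $s\in(0,1)$ there exist numbers $\gamma_n\in[n,n+1]$,
$n\ge1$, with the following property. If the data are analytic at
$p\in\partial\Omega$, then there exist $C>0$ and real analytic functions
$c_\mu$, $\mu\in\EE$, on a common neighborhood of $p$ in $\partial\Omega$,
such that
\[
\Big|u\big(z+t\nu(p)\big)-\sum_{\mu\in\EE,\ \mu<\gamma_n}c_\mu(z)\,t^\mu\Big|
\le(Ct)^{\beta n/12}
\]
for all $z$ in this neighborhood, all $t\in(0,1/C)$ and all $n\ge1$.
\end{theorem}

In particular, the normal derivative $\partial_\nu u$ is real analytic near
$p$ for all $s\in(0,1)$. Since the three theorems concern analytic data, they
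do not replace the estimates of \cite{BDVV,AAC} for data of limited
smoothness.
\medskip

Let us explain the strategy. Inserting a formal series in the equation does
not settle its convergence, because the coefficients of the integer powers of
$d$ depend on the values of $u$ in the whole of $\Omega$. We derive an exact
representation instead. Near $p$, the equation says that the sum of $u$ and of
its Riesz potential of order $\beta$ is analytic up to the boundary. Modulo
analytic functions, this potential is a one-dimensional Riesz potential
composed with a Volterra operator $\CC$, which involves tangential derivatives
of all orders. On the sequence $(u,\CC u,\CC^2u,\dots)$ the operator $\CC$
acts as a shift, and the shift is bounded. We arrive at a convolution equation
on a half-line, with values in a Banach space, which can be factorized
explicitly. The numbers $\cos(\pi js)$ are the denominators in the logarithm
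of the factors.

Several ingredients are borrowed. Tangential analyticity comes from the
parameter trick (see e.g.\ \cite{Ang}), the powers of $\CC$ are estimated as
in the calculus of analytic symbols (see \cite{Sj}), and the factorization is
that of Wiener and Hopf (see \cite{Krein}, and \cite{Kw} for functions of the
Laplacian on a half-line). Handling nearly resonant powers by divided
differences is familiar from corner problems (see \cite{CD}). The arithmetic
phenomenon has a one-dimensional precedent in the series for the density of
the supremum of a stable process: it converges for most irrational indices
\cite{HuK}, fails to converge absolutely for some \cite{Kuz}, and converges
along suitable partial sums for all of them \cite{HaK}.
\medskip

The plan is as follows. Section~\ref{sec.red} reduces \eqref{PB} to a system
of equations in one variable, which is solved in Section~\ref{sec.WH}.
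Theorems \ref{thm.main}, \ref{thm.rat} and \ref{thm.irr} are proved in
Section~\ref{sec.reg}, and Appendix~\ref{sec.app} discusses the exponents for
which \eqref{DIO} fails.

\section{Reduction to one variable}\label{sec.red}

From now on the data are analytic at $p$. We choose coordinates
$x=(y,x_N)$ so that $p=0$ and $\Omega=\{x_N>\varphi(y)\}$ near $0$, where
$\varphi$ is analytic, $\varphi(0)=0$ and $\nabla\varphi(0)=0$. We set
\[
t:=x_N-\varphi(y),\qquad U(y,t):=u\big(y,t+\varphi(y)\big).
\]
Constants denoted by $C$ may depend on $N$, $s$ and the data, but not on the
indices $j,k,m,n$.

Let $\OO_r$ be the Banach space of the bounded holomorphic functions on
$\{y\in\mathbb{C}^{N-1}:|y|<r\}$, and let $\|\cdot\|_{r,r'}$ be the operator
norm from $\OO_r$ to $\OO_{r'}$. We use the Riemann--Liouville integrals
\[
I^zV(t):=\frac1{\Gamma(z)}\int_0^t(t-t')^{z-1}V(t')\dd t',\qquad z>0,
\]
with $I:=I^1$ and $I^0:=\mathrm{Id}$; recall that $I^zI^{z'}=I^{z+z'}$. The
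one-dimensional Riesz kernel of order $\beta$ is
\[
G(\tau):=\frac{|\tau|^{\beta-1}}{2\Gamma(\beta)\cos(\pi\beta/2)}
\quad\text{if }\beta\ne1,\qquad
G(\tau):=-\frac1\pi\log|\tau|\quad\text{if }\beta=1.
\]
We put $G_0:=G$ and $G_{m+1}(\tau):=\int_0^\tau G_m$. For a number
$\delta\in(0,1)$ to be fixed below, we define
\[
T_mV(t):=\int_0^\delta G_m(t-t')V(t')\dd t',\qquad T:=T_0.
\]
In this section $N\ge2$; the easier case $N=1$ is covered by
Remark~\ref{rem.one}. We start with the regularity in the tangential
directions.

\begin{lemma}\label{lem.tan}
There exists $r_0\in(0,1)$ such that $t\mapsto U(\cdot,t)$ is a continuous map
from $[-r_0,r_0]$ to $\OO_{r_0}$, which vanishes for $t\le0$.
\end{lemma}

\begin{proof}
Let $\chi\in C_0^\infty(\RN)$ be equal to $1$ near $0$ and supported in a
small ball where the data are analytic. For small
$\lambda\in\mathbb{C}^{N-1}$, set
\[
\Phi_\lambda(x):=\big(y+\lambda\chi(x),\
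x_N+\varphi(y+\lambda\chi(x))-\varphi(y)\big),\qquad
J_\lambda:=\det D\Phi_\lambda,
\]
with $\Phi_\lambda(x)=x$ outside the support of $\chi$. The map
$\lambda\mapsto\Phi_\lambda-\mathrm{Id}$ is holomorphic in the $C^1$ norm and
vanishes at $0$. For real $\lambda$, $\Phi_\lambda$ is a diffeomorphism of
$\RN$ which preserves $t$, hence $\Omega$. Thus
$u_\lambda:=u\circ\Phi_\lambda\in H^1_0(\Omega)$ satisfies, for all
$v\in H^1_0(\Omega)$ extended by zero,
\begin{multline*}
\int_\Omega\big\langle(D\Phi_\lambda^TD\Phi_\lambda)^{-1}\nabla u_\lambda,
\nabla v\big\rangle J_\lambda\dd x\\
+\frac{c_{N,s}}2\iint_{\RN\times\RN}
\frac{(u_\lambda(x)-u_\lambda(x'))(v(x)-v(x'))}
{Q_\lambda(x,x')^{(N+2s)/2}}J_\lambda(x)J_\lambda(x')\dd x\dd x'
=\int_\Omega(f\circ\Phi_\lambda)\,vJ_\lambda\dd x,
\end{multline*}
where $Q_\lambda(x,x')$ is the sum of the squares of the components of
$\Phi_\lambda(x)-\Phi_\lambda(x')$.

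For complex $\lambda$ we have $Q_\lambda(x,x')=(1+O(|\lambda|))|x-x'|^2$
uniformly. Hence the left-hand side is given by a holomorphic family of
bounded bilinear forms on the complexification of $H^1_0(\Omega)$, and the
right-hand side by a holomorphic family of bounded functionals. The operator
associated with the form is invertible for $\lambda=0$, hence for small
$\lambda$. Therefore $\lambda\mapsto u_\lambda\in H^1(\RN)$ extends
holomorphically to a neighborhood of $0$.

In a small cylinder $Z$ around the origin and for small real $\lambda$, the
function $u_\lambda$ is $U(y+\lambda,t)$. The Cauchy inequalities in $\lambda$
give $\|\partial_y^\alpha U\|_{H^1(Z)}\le C^{|\alpha|+1}\alpha!$ for all
$\alpha$. By the Sobolev embedding in $y$ and then in $t$, the functions
$\partial_y^\alpha U$ are continuous and satisfy the same bounds in
$L^\infty(Z)$, with a larger $C$. It remains to sum the Taylor series in $y$.
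\end{proof}

We decrease $r_0$ so that $\varphi$ is holomorphic and $|\nabla\varphi|\le1/4$
for complex $|y|<r_0$. Since $\beta<2\le N$, we have
$(-\Delta)^su=-\Delta\II u$ in the sense of distributions, where
\[
\II u(x):=c_*\int_{\RN}|x-x'|^{\beta-N}u(x')\dd x'
\]
is the Riesz potential with symbol $|\xi|^{-\beta}$. The interaction between
two level sets of $t$ is described by the operators
\[
\KK_\rho(\tau)a(y):=c_*\int_{\{\xi\in\R^{N-1}:\,|\xi|<\rho\}}
\Big(|\xi|^2+\big(\tau+\varphi(y)-\varphi(y+\xi)\big)^2\Big)^{\frac{\beta-N}2}
a(y+\xi)\dd\xi.
\]
The next lemma isolates their singularity at $\tau=0$.

\begin{lemma}\label{lem.ker}
There exist $C_0\ge1$ and differential operators $\CC_m$ in $y$, $m\ge0$, with
holomorphic coefficients in $\{|y|<r_0\}$, such that the following holds
whenever $0<r'<r\le r_0$ and $\rho:=(r-r')/2$.
\begin{itemize}
\item[(i)] $\CC_0$ is the multiplication by a function $c_0$ with
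$|c_0|\le C_0$ and $c_0(0)=1$, and
\[
\|\CC_m\|_{r,r'}\le C_0\Big(\frac{C_0\,m}{r-r'}\Big)^m\qquad\text{for }m\ge1.
\]
\item[(ii)] The difference $\KK_\rho(\tau)-\sum_{m\ge0}G_m(\tau)\CC_m$,
defined for real $\tau$ with $0<|\tau|<\rho/4$, extends holomorphically to the
disc $\{|\tau|<\rho/2\}$, with values in the bounded operators from $\OO_r$ to
$\OO_{r'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\|a\|_{\OO_r}\le1$ and $|y|<r'$. In this proof $C$ does not depend on $r$
and $r'$. We write $\xi=\varrho\theta$ with $\varrho\in(-\rho,\rho)$ and
$\theta\in S^{N-2}$, so that
$\mathrm{d}\xi=\frac12|\varrho|^{N-2}\dd\varrho\dd\theta$. Moreover
$\varphi(y+\varrho\theta)-\varphi(y)=\varrho\,\psi(\varrho)$, where $\psi$,
which also depends on $y$ and $\theta$, is holomorphic and bounded by $1/4$
for complex $|\varrho|<2\rho$. Thanks to this bound, the two expressions
raised to the power $(\beta-N)/2$ below have real part at least $1/C$, and we
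use the principal branch.

By the substitution $\varrho=\tau\lambda$, the region $|\varrho|<4|\tau|$
contributes
\[
|\tau|^{\beta-1}\,\frac{c_*}2\int_{S^{N-2}}\int_{-4}^4|\lambda|^{N-2}
\Big(\lambda^2+\big(1-\lambda\psi(\tau\lambda)\big)^2\Big)^{\frac{\beta-N}2}
a(y+\tau\lambda\theta)\dd\lambda\dd\theta.
\]
The double integral is holomorphic and bounded by $C$ for $|\tau|<\rho/2$.

In the region $4|\tau|<|\varrho|<\rho$ we have to integrate
$|\varrho|^{\beta-2}\,\Xi(\varrho,\tau/\varrho)$, where
\[
\Xi(\varrho,\zeta):=\frac{c_*}2\int_{S^{N-2}}
\Big(1+\big(\zeta-\psi(\varrho)\big)^2\Big)^{\frac{\beta-N}2}
a(y+\varrho\theta)\dd\theta=\sum_{m,i\ge0}\Xi_{m,i}\,\varrho^m\zeta^i.
\]
This function is holomorphic and bounded for $|\varrho|<2\rho$ and
$|\zeta|<1/2$, so that $|\Xi_{m,i}|\le C(2\rho)^{-m}2^i$. The terms with $m-i$
odd integrate to zero, and the others give
\[
\sum_{m-i\text{ even}}2\,\Xi_{m,i}\,\tau^i\,\frac{\rho^e-(4|\tau|)^e}{e},
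\qquad e:=\beta-1+m-i.
\]
Here $e=0$ only if $\beta=1$ and $m=i$; in that case the fraction stands for
$\log(\rho/4)-\log|\tau|$, and $|\Xi_{m,m}|\le C\rho^{-m}$. Otherwise
$|e|\ge1/C$. The terms containing $\rho^e$ are bounded by
$C\rho^{\beta-1}2^{-m}(2|\tau|/\rho)^i$, so their sum is holomorphic for
$|\tau|<\rho/2$. Since $m-i$ is even, each term containing $(4|\tau|)^e$
equals $|\tau|^{\beta-1}\tau^m$ times a coefficient bounded by
$C(2/\rho)^m2^{-i}$.

If $\beta\ne1$ we collect the terms with the factor $|\tau|^{\beta-1}$. If
$\beta=1$ those terms are holomorphic, and we collect the ones with the factor
$\log|\tau|$. In both cases,
\begin{equation}\label{KA}
\KK_\rho(\tau)a=G(\tau)\sum_{m\ge0}\tau^mA_ma+H(\tau)a,\qquad
\|A_m\|_{r,r'}\le C(2/\rho)^m,
\end{equation}
with $H$ holomorphic for $|\tau|<\rho/2$. The operator $A_m$ is built from
Taylor coefficients of order $m$ at $\tau=0$ or $\varrho=0$. Hence it is a
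differential operator of order at most $m$ which does not depend on $\rho$.

Set $\CC_m:=\frac{\Gamma(\beta+m)}{\Gamma(\beta)}A_m$. The bounds in (i)
follow from \eqref{KA}. So does (ii), because
$\tau^mG=\frac{\Gamma(\beta+m)}{\Gamma(\beta)}G_m$ if $\beta\ne1$, while
$\tau^mG=m!\,G_m-\frac1\pi\tau^m\sum_{i=1}^m\frac1i$ if $\beta=1$.

Finally, $c_0(y)$ depends only on $\nabla\varphi(y)$, so we can compute
$c_0(0)$ with $\varphi\equiv0$ and $a\equiv1$. The integral over $\R^{N-1}$ of
$\partial_\tau\big(c_*(|\xi|^2+\tau^2)^{(\beta-N)/2}\big)$ is $G'(\tau)$.
Hence the $\tau$-derivative of $\KK_\rho(\tau)a$ is $G'(\tau)+O(1)$ as
$\tau\to0$. By \eqref{KA} it is also $(c_0(0)+o(1))G'(\tau)$, and so
$c_0(0)=1$.
\end{proof}

We now introduce the Volterra operator $\CC:=\sum_{m\ge0}\CC_mI^m$ and its
powers
\[
\CC^j=\sum_{m\ge0}\CC_{j,m}I^m,\qquad
\CC_{j,m}:=\sum_{m_1+\dots+m_j=m}\CC_{m_1}\cdots\CC_{m_j}.
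\]
Dividing the interval $(r',r)$ into pieces proportional to $m_1,\dots,m_j$, we
see that each product has norm at most $C_0^j(C_0m/(r-r'))^m$. There are at
most $2^{j+m}$ products, so
\begin{equation}\label{POW}
\|\CC_{j,m}\|_{r,r'}\le\frac{M^{j+m}\,m!}{(r-r')^m},\qquad M:=6C_0.
\end{equation}
Consequently, if $2M\eta\le r-r'$, then $\CC^j$ maps $C([0,\eta];\OO_r)$ to
$C([0,\eta];\OO_{r'})$ with norm at most $2M^j$. The same is true for bounded
holomorphic functions on $\{|t|<\eta\}$. By absolute convergence, $\CC^j$
commutes with scalar Volterra convolutions in $t$, and
$\CC^i\CC^j=\CC^{i+j}$ whenever both factors are defined in this way. We fix
\[
\delta:=\frac{r_0}{48M}.
\]
The operator $T$ commutes with $I$ only up to analytic errors, which we now
estimate.

\begin{lemma}\label{lem.com}
Let $V$ be a continuous function on $[0,\delta]$ with values in a Banach
space. Then $T_mV-TI^mV$ and $T_mV-I^mTV$ extend holomorphically from
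$[0,\delta)$ to $\{|t|<\delta\}$, where they are bounded by
$C(6\delta)^m\|V\|_\infty/m!$.
\end{lemma}

\begin{proof}
We may assume $m\ge1$. Repeated integration by parts and Taylor's formula
give, respectively,
\[
T_mV-TI^mV=\sum_{i=1}^mG_i(t-\delta)\,(I^{m+1-i}V)(\delta),\qquad
T_mV-I^mTV=\sum_{i=1}^m\frac{t^{m-i}}{(m-i)!}\,(T_iV)(0).
\]
For $i\ge1$, the function $G_i$ extends holomorphically from the negative axis
to the left half-plane, and there $|G_i(\tau)|\le C(2\delta)^{i-1}/(i-1)!$ if
$|\tau|\le2\delta$. Hence both sums are holomorphic for $|t|<\delta$ and
bounded by $C\delta(3\delta)^{m-1}\|V\|_\infty/(m-1)!$. Since $m\le2^m$, the
claim follows.
\end{proof}

With these tools we can turn \eqref{PB} into a system in the variable $t$.

\begin{proposition}\label{prop.chain}
Let $U_j:=\CC^jU$. There exists $r\in(0,\delta)$ such that, for all $j\ge0$,
the norm of $U_j$ in $C([0,\delta];\OO_r)$ is at most $CM^j$ and
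\[
U_j+TU_{j+1}=h_j\qquad\text{for $|y|<r$ and $0<t<r$},
\]
where $h_j$ is holomorphic and bounded by $CM^j$ in $\{|y|<r,\ |t|<r\}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.tan} and \eqref{POW}, the bound on $U_j$ holds even in
$C([0,\delta];\OO_{r_0/2})$.

Let $\rho:=r_0/4$, and write $\simeq$ for equality, at real points $(y,t)$
near the origin with $t\ge0$, up to a function which is analytic in a full
neighborhood of the origin. We compute $\II u$ in the coordinates $(y',t')$,
whose Jacobian is $1$. The complement of the cylinder
$\{|y'|<2\rho,\ |t'|<\delta\}$ gives an analytic contribution. So does the
part of the cylinder where $|y'-y|>\rho$: the substitution
$y'=(1-\lambda)y+(1+\lambda)\rho\theta$, with $\lambda\in(0,1)$ and
$\theta\in S^{N-2}$, makes the domain of integration independent of $y$, and
the integrand is then holomorphic in $(y,t)$ by Lemma~\ref{lem.tan}. Hence, by
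Lemmas \ref{lem.ker} and \ref{lem.com},
\begin{equation}\label{IU}
\II u\simeq\int_0^\delta\KK_\rho(t-t')U(\cdot,t')\dd t'
\simeq\sum_{m\ge0}T_m\CC_mU\simeq\sum_{m\ge0}TI^m\CC_mU=TU_1.
\end{equation}

Now $v:=u+\II u$ solves $-\Delta v=f$ in $\Omega$. By \eqref{IU}, near $p$ it
is continuous up to $\partial\Omega$ and has analytic boundary values. A
solution of the Poisson equation with these properties, with analytic boundary
and right-hand side, is smooth up to the boundary \cite[Section 6.4]{GT} and
extends analytically across it \cite{MN}. Thus there exist
$r_1\in(0,\delta)$ and a bounded holomorphic function $h$ on
$\{|y|<r_1,\ |t|<r_1\}$ such that
\[
U+TU_1=h\qquad\text{for $|y|<r_1$ and $0<t<r_1$};
\]
the identity passes from real to complex $y$ by holomorphy. We apply $\CC^j$
and set $r:=r_1/(4M)$. For $|y|<r$ and $0<t<r$ we obtain
\[
U_j+TU_{j+1}=\CC^jh+\sum_{m\ge0}\CC_{j,m}\big(TI^m-I^mT\big)U_1.
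\]
The first term on the right is holomorphic and bounded by $CM^j$ in
$\{|y|<r,\ |t|<r\}$. By Lemma~\ref{lem.com} and by \eqref{POW}, used with the
radii $r_0/2$ and $r_0/4$, the second one is holomorphic there and bounded by
$CM^j\sum_m(24M\delta/r_0)^m=2CM^j$.
\end{proof}

\begin{remark}\label{rem.one}
If $N=1$ there is no variable $y$, and we take $\OO_r=\mathbb{C}$,
$\CC=\mathrm{Id}$, $c_0=M=1$ and $\delta$ small. In this case $u$ is
continuous, $-(u+G*u)''=f$ in $\Omega$, and $G*u-Tu$ is analytic near $0$.
Hence Proposition~\ref{prop.chain} holds as well.
\end{remark}

\section{A representation formula for the solutions}\label{sec.WH}

For $j\ge1$ we fix a positive odd integer $n_j$ with $|j\beta-n_j|\le1$. Then
\begin{equation}\label{NJ}
\frac{j\beta}2\le\min\{j\beta,n_j\}\le\max\{j\beta,n_j\}\le3j.
\end{equation}
Let $R_jV(t):=\int_0^t\mathsf{r}_j(t-t')V(t')\dd t'$, where
\begin{equation}\label{RKER}
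\mathsf{r}_j(t):=\frac{(-1)^j}{2\cos(\pi z/2)}
\left(\frac{t^{z-1}}{\Gamma(z)}-\frac{t^{n_j-1}}{\Gamma(n_j)}\right)
\bigg|_{z=j\beta}.
\end{equation}
The singularity at $z=n_j$ is removable, so this makes sense for every $s$.
Since $\cos(\pi j\beta/2)=(-1)^j\cos(\pi js)$, we have
\begin{equation}\label{RJ}
R_j=\frac{I^{j\beta}-I^{n_j}}{2\cos(\pi js)}\quad\text{if }\cos(\pi js)\ne0,
\qquad
R_j=\pm\frac1\pi\,\partial_zI^z\big|_{z=n_j=j\beta}\quad\text{if }\cos(\pi js)=0.
\end{equation}
The expression in \eqref{RKER} is holomorphic in $z$ for $|z-n_j|<2$, and
$|\cos(\pi z/2)|\ge1/C$ on the circle $|z-n_j|=3/2$. By the maximum modulus
principle and Stirling's formula, $\|\mathsf{r}_j\|_{L^1(0,1)}^{1/j}\to0$.
Therefore
\begin{equation}\label{EJ}
\exp\Big(\pm\sum_{j\ge1}\frac{X^jR_j}{j}\Big)=:\sum_{j\ge0}X^jE_j^\pm
\end{equation}
are entire functions of $X$, with values in the bounded operators on
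$C([0,\delta])$. We write $E_j:=E_j^+$, so that $E_0=\mathrm{Id}$. Since
$\exp(\sum_jX^j/j)=(1-X)^{-1}$,
\begin{equation}\label{CONV}
\text{$E_j$ is a convex combination of products $R_{j_1}\cdots R_{j_m}$ with
$j_1+\dots+j_m=j$.}
\end{equation}

The kernels $\mathsf{r}_j$ arise from the convolution powers of an integrable
version of $G$. Let $g_\lambda(\tau):=(4\pi\lambda)^{-1/2}e^{-\tau^2/4\lambda}$
be the heat kernel. Given $\varepsilon\in(0,1)$, let
$\sigma(\lambda):=\lambda^{\beta/2-1}\mathbf{1}_{(0,\varepsilon)}(\lambda)/\Gamma(\beta/2)$,
let $\sigma_j$ be its $j$-th convolution power, and set
\[
K_j(\tau):=\int_0^\infty\sigma_j(\lambda)\,g_\lambda(\tau)\dd\lambda.
\]
Then $K_j$ is the $j$-th convolution power of $K_1$ on $\R$, and
$\|K_j\|_{L^1}=\|\sigma\|_{L^1}^j$.

\begin{lemma}\label{lem.heat}
There exist even entire functions $B_j$ such that
$K_j=(-1)^j\mathsf{r}_j+B_j$ on $(0,\infty)$ and
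$|B_j(\tau)|\le C_\varepsilon\|\sigma\|_{L^1}^j$ for complex $|\tau|\le1$.
Moreover, $K_1-G$ extends from $\R\setminus\{0\}$ to an entire function.
\end{lemma}

\begin{proof}
The integral over $\lambda>\varepsilon$ is even, entire and bounded as
required. For $\lambda<\varepsilon$ we have
$\sigma_j(\lambda)=\lambda^{j\beta/2-1}/\Gamma(j\beta/2)$. If $\tau>0$ and
$z\in\mathbb{C}$ is not an odd integer, then
\begin{equation}\label{MEL}
\frac1{\Gamma(z/2)}\int_0^\varepsilon\lambda^{\frac z2-1}g_\lambda(\tau)\dd\lambda
=\frac{\tau^{z-1}}{2\Gamma(z)\cos(\pi z/2)}
+\frac1{\sqrt\pi\,\Gamma(z/2)}\sum_{i\ge0}
\frac{(-\tau^2/4)^i\,\varepsilon^{\frac{z-1}2-i}}{i!\,(z-1-2i)}.
\end{equation}
Indeed, for $0<z<1$ the first term on the right corresponds to the integral
over $(0,\infty)$, and the second is obtained by expanding the exponential in
the integral over $(\varepsilon,\infty)$. The general case follows by analytic
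continuation.

Let $P(z,\tau)$ be the sum of the last term of \eqref{MEL} and of
$\tau^{n_j-1}/(2\Gamma(n_j)\cos(\pi z/2))$. It is even and entire in $\tau$.
Its singularity at $z=n_j$ is removable, by \eqref{MEL} and \eqref{RKER}, and
the remaining part of $B_j$ is $P(j\beta,\tau)$. For $|\tau|\le1$ and
$|z-n_j|=3/2$ we have
\[
|P(z,\tau)|\le C_\varepsilon\Big(\frac1{|\Gamma(z/2)|}+\frac1{\Gamma(n_j)}\Big).
\]
By the maximum modulus principle, $\sup_{|\tau|\le1}|P(j\beta,\tau)|$ decays
faster than any geometric sequence, which gives the bound on $B_j$. Finally,
$n_1=1$, so that $-\mathsf{r}_1-G$ is constant on $(0,\infty)$. The last claim
follows since $K_1$, $G$ and $B_1$ are even.
\end{proof}

We can now solve the one-dimensional problem. We say that a function on
$(0,\delta)$ is \emph{analytic at $0$} if, for small $t>0$, it agrees with a
function which is holomorphic in a disc centered at $0$.

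\begin{lemma}\label{lem.WH}
Let $S$ be a bounded operator on a complex Banach space $\BB$, and let
$\bU\in C([0,\delta];\BB)$. If $\bU+ST\bU$ is analytic at $0$, then so is
\[
\bW:=\exp\Big(-\sum_{j\ge1}\frac{S^jR_j}{j}\Big)\bU.
\]
\end{lemma}

\begin{proof}
We fix $\varepsilon$ so that $\|S\|\,\|\sigma\|_{L^1}\le1/2$, and we extend
$\bU$ by zero to $\R$. The function $\bF:=\bU+SK_1*\bU$ is bounded, and it is
analytic at $0$ because $K_1-G$ is entire. The even, operator-valued kernel
\[
\Lambda:=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}\,S^jK_j
\]
is integrable. Let $\Lambda_\pm$ be the operators of convolution with
$\Lambda\mathbf{1}_{\{\pm\tau>0\}}$ on $L^\infty(\R;\BB)$. They commute, and
their sum is the logarithm of the operator $V\mapsto V+SK_1*V$. Hence
\begin{equation}\label{FAC}
e^{\Lambda_+}\bU=e^{-\Lambda_-}\bF.
\end{equation}

We claim that the right-hand side is analytic at $0$. For $|\arg\tau|<\pi/6$
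we have $|g_\lambda(\tau)|\le\sqrt2\,g_{2\lambda}(|\tau|)$. Thus $\Lambda$
extends holomorphically to this sector, and there
$\|\Lambda(\tau)\|\le\Upsilon(|\tau|)$ for a nonincreasing function
$\Upsilon\in L^1(0,\infty)$. For $\eta>0$, the open set
\[
D:=\big\{\eta-\varrho e^{\mathrm{i}\vartheta}:\ 0<\varrho<2\eta,\
|\vartheta|<\pi/6\big\}
\]
contains $[0,\eta)$. Let $Y$ be the Banach space of the bounded measurable
$\BB$-valued functions on $D\cup[\eta,\infty)$ which are holomorphic in $D$.
For small $\eta$, the restriction of $\bF$ to $(0,\infty)$ extends to an
element of $Y$.

Let $V\in Y$. For real $t>0$ we have
$\Lambda_-V(t)=\int_t^\infty\Lambda(t'-t)V(t')\dd t'$, and this function
extends to $t\in D$ as
\[
(\eta-t)\int_0^1\Lambda\big(\lambda(\eta-t)\big)\,
V\big(t+\lambda(\eta-t)\big)\dd\lambda
+\int_\eta^\infty\Lambda(t'-t)V(t')\dd t'.
\]
In both integrals $\Lambda$ is evaluated in the sector, and
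$|t'-t|\ge t'-\eta$ in the second one. So the extension is holomorphic in $D$
and bounded by $2\|\Upsilon\|_{L^1}\|V\|_Y$. Therefore $\Lambda_-$ is bounded
on $Y$, and so is $e^{-\Lambda_-}$. This proves the claim.

By Lemma~\ref{lem.heat}, for functions vanishing on the negative axis we have
\[
\Lambda_+=-\sum_{j\ge1}\frac{S^jR_j}{j}+\mathcal{B}\qquad\text{on }(0,\delta),
\]
where $\mathcal{B}$ is the Volterra convolution with
$\sum_j(-1)^{j-1}S^jB_j/j$. This kernel is bounded and holomorphic in the unit
disc. Hence $\mathcal{B}$ is a bounded operator on the bounded holomorphic
functions in any smaller disc centered at $0$. All the operators involved
commute, so $\bW=e^{-\mathcal{B}}e^{\Lambda_+}\bU$, which is analytic at $0$
by \eqref{FAC} and the claim.
\end{proof}

Combining Lemma~\ref{lem.WH} with Proposition~\ref{prop.chain}, we obtain a
formula which is valid for all $s\in(0,1)$.

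\begin{proposition}\label{prop.rep}
There exist $r>0$ and holomorphic functions $W_j$ on $\{|y|<r,\ |t|<r\}$, with
$|W_j|\le C(2M)^j$ and $W_j(y,0)=0$, such that
\begin{equation}\label{SUM}
U=\sum_{j\ge0}E_jW_j\qquad\text{uniformly for $|y|<r$ and $0\le t<r$.}
\end{equation}
Moreover, for every integer $k\ge1$,
\begin{equation}\label{LEAD}
\text{if}\quad W_0=w(y)\,t^k+O(t^{k+1}),\quad\text{then}\quad
W_j=c_0(y)^jw(y)\,t^k+O(t^{k+1})\quad\text{for all }j.
\end{equation}
\end{proposition}

\begin{proof}
With $r$ as in Proposition~\ref{prop.chain}, let $\BB$ be the space of the
sequences $(a_j)_{j\ge0}$ in $\OO_r$ with finite norm
$\sup_j(2M)^{-j}\|a_j\|_{\OO_r}$. The shift $S(a_j)_j:=(a_{j+1})_j$ is bounded
on $\BB$. The function $\bU:=(U_j)_j$ is continuous and $(h_j)_j$ is
holomorphic, since they are uniform limits of their truncations to finitely
many components. Also, $\bU+ST\bU=(h_j)_j$ for $0<t<r$.

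By Lemma~\ref{lem.WH}, the components $W_j=\sum_iE_i^-U_{i+j}$ of $\bW$ are
holomorphic and bounded as stated, after decreasing $r$. Formula \eqref{SUM}
is the component of index $0$ of the identity $\bU=\sum_jS^jE_j\bW$. At $t=0$
we have $W_j=U_j=c_0^jU=0$. Finally, $\CC^j$ commutes with the operators
$E_i^-$, whence
\[
W_j=\CC^jW_0=c_0^jW_0+\sum_{m\ge1}\CC_{j,m}I^mW_0.
\]
This implies \eqref{LEAD}.
\end{proof}

\section{Analytic boundary regularity for $\LL$}\label{sec.reg}

It remains to convert \eqref{SUM} into expansions in powers of $t$. We first
deal with arbitrary irrational exponents, and then with absolute convergence.

\subsection{Summation of the expansion and proof of Theorem~\ref{thm.irr}}
Let $s$ be irrational. The set $\EE$ has at most $Cn$ points in $[n,n+1]$, so
we can fix $\gamma_n\in[n,n+1]$, depending only on $s$, with
\begin{equation}\label{GAP}
\mathrm{dist}(\gamma_n,\EE)\ge\frac1{Cn}.
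\end{equation}
By \eqref{NJ}, \eqref{RJ} and the formula $I^zt^k=k!\,t^{k+z}/\Gamma(1+k+z)$,
each product in \eqref{CONV} maps $t^k$, for an integer $k\ge1$, to a finite
linear combination of powers $t^\mu$ with $\mu\in\EE$ and
\begin{equation}\label{RANGE}
k+j\beta/2\le\mu\le k+3j.
\end{equation}
Let $\Pi_n$ be the operation which deletes the powers with $\mu>\gamma_n$ from
such a combination. The individual coefficients may be very large, but the
next lemma shows that $\Pi_n$ respects their cancellations.

\begin{lemma}\label{lem.cut}
For all $j\ge0$, $k\ge1$, $n\ge1$ and $t\in(0,1)$, both $|E_jt^k|$ and
$|\Pi_nE_jt^k|$ are at most $(Ct^{\beta/4})^{j+k}$.
\end{lemma}

\begin{proof}
Let $\ell:=j+k$. By \eqref{RANGE}, $\Pi_nE_jt^k=E_jt^k$ for $n\ge3\ell+1$. So
it suffices to estimate $\Pi_nE_jt^k$ for $n\le3\ell+1$, and we may replace
$E_j$ with one of the products in \eqref{CONV}.

In this product we expand, by \eqref{RJ}, the factors whose index is smaller
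than $4/\beta$. Only finitely many divisors, all different from zero, are
involved. We obtain a linear combination of operators
$I^zR_{j_1}\cdots R_{j_m}$, with $z\ge0$, $0\le m\le j$ and all
$j_i\ge4/\beta$, in which the absolute values of the coefficients add up to at
most $C^j$. We estimate one such operator.

Let $e_i:=j_i\beta-n_{j_i}$, and note that
$|\cos(\pi j_is)|=|\sin(\pi e_i/2)|\ge|e_i|$. By \eqref{GAP}, there exists
$\chi\in C^m(\R)$ which agrees with $\mathbf{1}_{(-\infty,\gamma_n)}$ on $\EE$
and satisfies
\[
|\chi^{(i)}|\le\big(Cn(m+1)\big)^i\le(C\ell^2)^i\qquad\text{for }0\le i\le m.
\]
It is obtained by convolving $\mathbf{1}_{(-\infty,\gamma_n)}$ with $m+1$
normalized characteristic functions of centered intervals of length
$1/(Cn(m+1))$. With $F(\mu):=\chi(\mu)\,k!\,t^\mu/\Gamma(1+\mu)$, the function
to be estimated is an iterated difference of $F$, namely
\begin{equation}\label{DIFF}
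\Pi_nI^zR_{j_1}\cdots R_{j_m}t^k
=\prod_{i=1}^m\frac{e_i}{2\cos(\pi j_is)}
\int_{[0,1]^m}F^{(m)}\Big(k+z+\sum_{i=1}^m(n_{j_i}+\lambda_ie_i)\Big)\dd\lambda.
\end{equation}
The product in front has modulus at most $1$. By \eqref{NJ}, the argument
$\mu$ of $F^{(m)}$ satisfies \eqref{RANGE}, hence $\beta\ell/2\le\mu\le3\ell$,
and also $\mu-k\ge2m$.

The Cauchy inequalities on the circle of radius $\beta/4$ around $\mu$ give
\[
\left|\partial_\mu^i\,\frac{t^\mu}{\Gamma(1+\mu)}\right|
\le(C\ell)^{i+1}\frac{t^{\beta\ell/4}}{\Gamma(1+\mu)}\qquad\text{for }0\le i\le m.
\]
Furthermore, since $\frac{\mathrm{d}}{\mathrm{d}x}\log\Gamma(1+x)\ge\log x$,
\[
\frac{k!}{\Gamma(1+\mu)}\le\Big(\frac3\mu\Big)^{\mu-k}
\le\Big(\frac6\beta\Big)^{3\ell}\ell^{-2m}.
\]
By the Leibniz rule,
$|F^{(m)}(\mu)|\le C^\ell\ell^{2m}\ell^{-2m}t^{\beta\ell/4}$, and the claim
follows from \eqref{DIFF}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.irr}]
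By Proposition~\ref{prop.rep}, $W_j=\sum_{k\ge1}w_{j,k}(y)t^k$ with
$\|w_{j,k}\|_{\OO_r}\le C^{j+k}$. By Lemma~\ref{lem.cut}, for small $t$ the
series
\[
U=\sum_{j\ge0,\ k\ge1}w_{j,k}\,E_jt^k
\]
converges absolutely. By \eqref{RANGE}, a given power $t^\mu$ occurs in only
finitely many of its terms. We let $c_\mu\in\OO_r$ be the total coefficient of
this power, so that
\[
\sum_{\mu<\gamma_n}c_\mu t^\mu=\sum_{j,k}w_{j,k}\,\Pi_nE_jt^k.
\]
The terms of the two series with $3(j+k)<n$ coincide. Hence, for small $t$,
\[
\Big|U-\sum_{\mu<\gamma_n}c_\mu t^\mu\Big|
\le2\sum_{\ell\ge n/3}\ell\,(Ct^{\beta/4})^\ell\le(Ct)^{\beta n/12}.
\]
In particular $\sum_\mu c_\mu t^\mu$ is the asymptotic expansion of $U$ as
$t\searrow0$, and so $c_\mu(y)$ is real for real $y$. Since
$U(y,t)=u(z+t\nu(p))$ with $z=(y,\varphi(y))$, the theorem follows.
\end{proof}

\subsection{Absolute convergence and proofs of Theorems \ref{thm.main}
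and~\ref{thm.rat}}
We say that $s$ is \emph{resonant} if $\cos(\pi js)=0$ for some $j$. This
means that $s$ is rational with an even denominator $q$, and the indices in
question are then the odd multiples of $q/2$. For these indices, $j\beta=n_j$
is a multiple of the positive integer $b:=q(1-s)$.

If $s$ is not resonant, we define real numbers $\omega_j$ by the identity of
formal power series
\begin{equation}\label{OM}
\Theta(X):=\sum_{j\ge0}\omega_jX^j
=\exp\Big(\sum_{j\ge1}\frac{X^j}{2j\cos(\pi js)}\Big).
\end{equation}
Separating the two terms of $R_j$ in \eqref{EJ}, we find
\begin{equation}\label{SPLIT}
E_j=\omega_jI^{j\beta}+\sum_{i<j}\omega_iI^{i\beta}Q_{j-i}(I),
\end{equation}
where $Q_1,Q_2,\dots$ are polynomials without constant term. Also, \eqref{OM}
gives $\Theta(e^{\mathrm{i}\pi s}X)\Theta(e^{-\mathrm{i}\pi s}X)=(1-X)^{-1}$.
Hence the series
$(1-e^{\mathrm{i}\pi s}X)\,\Theta(e^{2\mathrm{i}\pi s}X)=1/\Theta(X)$ has real
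coefficients, that is,
\begin{equation}\label{REC}
\omega_j\sin(2j\pi s)=\omega_{j-1}\sin\big((2j-1)\pi s\big)\qquad\text{for }j\ge1.
\end{equation}

For $\eta\in(0,1)$, let $\GG_\eta$ be the Banach space of the series
\[
V=\sum_{\mu,l}v_{\mu,l}(y)\,t^\mu(\log t)^l\qquad\text{with}\qquad
\|V\|_\eta:=\sum_{\mu,l}\|v_{\mu,l}\|_{\OO_r}\,\eta^\mu<\infty.
\]
If $s$ is not resonant, the indices are $l=0$ and $\mu\in\EE$. If $s$ is
resonant, they are $l\ge0$ and $\mu\in\EE+bl$. Thus $V/t$ is an absolutely
convergent power series, with coefficients in $\OO_r$, in the variables
$(t,t^\beta)$ or $(t,t^\beta,t^b\log t)$ respectively. On a small interval
$(0,t_\eta)$ the series converges uniformly and $|V|\le\|V\|_\eta$, so
Volterra convolutions can be applied to it term by term.

\begin{lemma}\label{lem.abs}
If $s$ satisfies \eqref{DIO}, or if $s$ is resonant, then the series
\eqref{SUM} converges in $\GG_\eta$ for small $\eta$.
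\end{lemma}

\begin{proof}
For $z\in\{j\beta,n_j\}$ we have
\[
I^z\big(t^\mu(\log t)^l\big)=\frac{t^{\mu+z}}{\Gamma(z)}
\int_0^1(1-\lambda)^{z-1}\lambda^\mu(\log t+\log\lambda)^l\dd\lambda.
\]
Only admissible indices occur on the right. Since $\mu\ge l$, we have
$\lambda^\mu(1+|\log\lambda|)^l\le1$. Therefore the norm of $I^z$ on
$\GG_\eta$ is at most $\eta^z/\Gamma(1+z)$.

Suppose that $\cos(\pi js)\ne0$. Under either assumption,
\[
\frac1{|\cos(\pi js)|}\le C^j\min\{\Gamma(1+j\beta),\,\Gamma(1+n_j)\}.
\]
This follows from Stirling's formula in the case of \eqref{DIO}, and from the
fact that $\cos(\pi js)$ takes finitely many values in the resonant case. By
\eqref{NJ} and \eqref{RJ}, the norm of $R_j$ on $\GG_\eta$ is at most
$(C\eta^{\beta/2})^j$, with $C$ independent of $\eta$.

Suppose now that $\cos(\pi js)=0$. Differentiation in $z$ inserts the factor
$\log t+\log(1-\lambda)-\Gamma'(z)/\Gamma(z)$ in the integral above. So $R_j$
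raises $l$ by at most one and $\mu$ by the integer $n_j\ge b$. Hence it acts
on $\GG_\eta$, with norm at most $C\eta^{n_j}\le(C\eta^{\beta/2})^j$.

By \eqref{CONV}, the same bound holds for $E_j$. Since
$\|W_j\|_\eta\le C(2M)^j$ for $\eta\le r/2$, the conclusion follows.
\end{proof}

In the following proofs we use that $d/t$ extends to a positive analytic
function near $p$. For this reason, the representations in Theorems
\ref{thm.main} and \ref{thm.rat} are equivalent to the same representations
with $t$ in place of $d$. Also, the analytic functions in them can be made
real by taking real parts.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
If \eqref{DIO} holds, then $s$ is not resonant, and \eqref{REP} follows from
Lemma~\ref{lem.abs}.

Conversely, assume that \eqref{REP} holds and that $u$ does not vanish
identically near $p$. By \eqref{SUM} and \eqref{LEAD}, $W_0\not\equiv0$. Thus
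$W_0=w(y)t^k+O(t^{k+1})$ for some $k\ge1$ and some $w\not\equiv0$. We fix a
real $y$ with $c_0(y)w(y)\ne0$, so close to $0$ that, by \eqref{REP},
$U(y,t)$ is a convergent power series in $t$ and $t^\beta$. Since \eqref{DIO}
is true for rationals with odd denominator, two cases remain.
\medskip

\textsc{Case I:} $s$ is irrational. The numbers $k'+j\beta$ are then pairwise
distinct. By \eqref{LEAD} and \eqref{SPLIT}, the power $t^{k+j\beta}$ in the
expansion of Theorem~\ref{thm.irr} arises only from $\omega_jI^{j\beta}$
applied to the leading term of $W_j$. Hence
\begin{equation}\label{COEF}
c_{k+j\beta}(y)=\omega_j\,c_0(y)^j\,w(y)\,\frac{k!}{\Gamma(1+k+j\beta)}.
\end{equation}
By the uniqueness of asymptotic expansions, these numbers are coefficients of
the convergent power series above, so they are bounded by $C^{j+1}$. By
Stirling's formula, $|\omega_j|\le C^j(j!)^\beta$ for $j\ge1$.

We now take the coefficient of $X^j$ in
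$\log\Theta=\sum_{m\ge1}(-1)^{m-1}(\Theta-1)^m/m$. By \eqref{OM},
\[
\frac1{2j|\cos(\pi js)|}\le\sum_{m\ge1}\
\sum_{\substack{j_1+\dots+j_m=j\\ j_1,\dots,j_m\ge1}}
|\omega_{j_1}\cdots\omega_{j_m}|\le(2C)^j(j!)^\beta,
\]
because there are $2^{j-1}$ terms and $j_1!\cdots j_m!\le j!$. This proves
\eqref{DIO}.
\medskip

\textsc{Case II:} $s$ is resonant. We show that this cannot happen. In the
expansion given by Lemma~\ref{lem.abs}, a logarithm can only come from a
product in \eqref{CONV} which contains a factor $R_j$ with $j$ an odd multiple
of $q/2$. Every such product raises the exponents by more than $b$, except for
the single factor $R_{q/2}$, which raises them by $b$ and has coefficient
$2/q$ in $E_{q/2}$. By \eqref{RJ} and \eqref{LEAD}, the coefficient of
$t^{k+b}\log t$ in $U(y,t)$ is therefore
\[
\pm\frac2{\pi q}\,c_0(y)^{q/2}\,w(y)\,\frac{k!}{(k+b)!}\ne0.
\]
This is impossible for a power series in $t$ and $t^\beta$.
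\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.rat}]
Assertion (ii) is the resonant case of Lemma~\ref{lem.abs}. Let $q$ be odd.
Then $\cos(\pi js)$ takes finitely many values, none of which is zero. So
\eqref{DIO} holds, and \eqref{SUM} converges in $\GG_\eta$. By \eqref{SPLIT},
only exponents $k+j\beta$ with $k\ge1$ and $\omega_j\ne0$ occur in the sum.

The right-hand side of \eqref{REC} vanishes when $j\equiv(q+1)/2$ modulo $q$,
while $\sin(2j\pi s)\ne0$ unless $q$ divides $j$. Hence $\omega_j=0$ whenever
$j$ is congruent to one of $(q+1)/2,\dots,q-1$. Since $q\beta$ is an integer,
we obtain (i) by grouping the terms according to the class of $j$ modulo $q$.
\end{proof}

\begin{remark}
Let $s$ be irrational. The derivation of \eqref{COEF} does not use
\eqref{REP}, and it applies with $k=1$ and $y=0$, for which
$w(0)=\partial_\nu u(p)$. By \eqref{REC}, the coefficient of $t^{1+j\beta}$ in
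the expansion of $u(p+t\nu(p))$ is therefore
\[
\frac{\partial_\nu u(p)}{\Gamma(2+j\beta)}
\prod_{i=1}^j\frac{\sin((2i-1)\pi s)}{\sin(2i\pi s)},
\]
whatever the dimension and the shape of $\Omega$.
\end{remark}

\appendix
\section{Failure of the arithmetic condition}\label{sec.app}

The number $|\cos(\pi js)|$ is comparable with the distance from $js$ to
$\frac12+\mathbb{Z}$. Setting $q=2j$ and using Stirling's formula, we see that
\eqref{DIO} is equivalent to the existence of $c>0$ such that
\begin{equation}\label{APP}
\Big|s-\frac aq\Big|\ge c^{\,q}\,q^{-(1-s)q}\qquad
\text{for all even $q\ge2$ and all odd $a$.}
\end{equation}
An irrational $s$ which is not a Liouville number satisfies
$|s-a/q|\ge cq^{-m}$ for some $c,m>0$, and hence \eqref{APP}. So the
exceptional exponents are rationals with even denominator or Liouville
numbers, and they form a set of Hausdorff dimension zero. In the sense of
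category, however, this set is large.

\begin{example}
For every $n$, the set
$\bigcup_{j\ge n}\{s\in(0,1):|\cos(\pi js)|<(j!)^{-2}\}$ is open. It is dense,
since it contains all the rationals with even denominator. The intersection of
these sets is a dense $G_\delta$ set, on which \eqref{DIO} fails because
$(j!)^{-2s}$ decays faster than any geometric sequence.

An explicit irrational exception is $s=\sum_{m\ge1}1/q_m$, where $q_1=2$ and
$q_{m+1}=q_m^{q_m}$. Its $m$-th partial sum has the form $a/q_m$ with $a$ odd,
and differs from $s$ by at most $2q_m^{-q_m}$. This contradicts \eqref{APP}
for large $m$.
\end{example}

\begin{example}
Let $\Omega$ be a ball and $f\equiv1$. Then $u\ge0$ by the weak maximum
principle \cite[Theorem 1.2]{BDVV}. If $u$ vanished on an open subset of
$\Omega$, we would have $\LL u\le0$ there, which is false. By
Theorem~\ref{thm.main}, the representation \eqref{REP} holds at every boundary
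point if $s$ satisfies \eqref{DIO}, and at no boundary point otherwise.
\end{example}

\begin{thebibliography}{99}

\bibitem{AAC} N.~Abatangelo, E.~Affili, M.~Cozzi,
\emph{Optimal boundary regularity for mixed local and nonlocal equations},
arXiv:2507.13711.

\bibitem{AR} N.~Abatangelo, X.~Ros-Oton,
\emph{Obstacle problems for integro-differential operators: higher regularity
of free boundaries}, Adv. Math. \textbf{360} (2020), 106931.

\bibitem{Ang} S.~B.~Angenent, \emph{Nonlinear analytic semiflows},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem{AC} C.~A.~Antonini, M.~Cozzi,
\emph{Global gradient regularity and a Hopf lemma for quasilinear operators of
mixed local-nonlocal type}, arXiv:2308.06075.

\bibitem{BDVV} S.~Biagi, S.~Dipierro, E.~Valdinoci, E.~Vecchi,
\emph{Mixed local and nonlocal elliptic operators: regularity and maximum
principles}, Comm. Partial Differential Equations \textbf{47} (2022),
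585--629; arXiv:2005.06907.

\bibitem{FK} S.~Biagi, S.~Dipierro, E.~Valdinoci, E.~Vecchi,
\emph{A Faber--Krahn inequality for mixed local and nonlocal operators},
arXiv:2104.00830.

\bibitem{BMS} A.~Biswas, M.~Modasiya, A.~Sen,
\emph{Boundary regularity of mixed local-nonlocal operators and its
application}, arXiv:2204.07389.

\bibitem{CKSV} Z.-Q.~Chen, P.~Kim, R.~Song, Z.~Vondra\v{c}ek,
\emph{Sharp Green function estimates for $\Delta+\Delta^{\alpha/2}$ in
$C^{1,1}$ open sets and their applications}, arXiv:0912.2765.

\bibitem{CD} M.~Costabel, M.~Dauge,
\emph{Stable asymptotics for elliptic systems on plane domains with corners},
Comm. Partial Differential Equations \textbf{19} (1994), 1677--1726.

\bibitem{GT} D.~Gilbarg, N.~S.~Trudinger,
\emph{Elliptic partial differential equations of second order},
Springer, Berlin, 2001.

\bibitem{Grubb} G.~Grubb,
\emph{Fractional Laplacians on domains, a development of H\"ormander's theory
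of $\mu$-transmission pseudodifferential operators},
Adv. Math. \textbf{268} (2015), 478--528.

\bibitem{HaK} D.~Hackmann, A.~Kuznetsov,
\emph{A note on the series representation for the density of the supremum of a
stable process}, Electron. Commun. Probab. \textbf{18} (2013), no.~42.

\bibitem{HuK} F.~Hubalek, A.~Kuznetsov,
\emph{A convergent series representation for the density of the supremum of a
stable process}, Electron. Commun. Probab. \textbf{16} (2011), 84--95.

\bibitem{Krein} M.~G.~Krein,
\emph{Integral equations on a half-line with kernel depending upon the
difference of the arguments}, Uspekhi Mat. Nauk \textbf{13} (1958), no.~5,
3--120.

\bibitem{Kuk} T.~Kukuljan,
\emph{The fractional obstacle problem with drift: higher regularity of free
boundaries}, arXiv:2011.09343.

\bibitem{Kuz} A.~Kuznetsov,
\emph{On the density of the supremum of a stable process},
Stochastic Process. Appl. \textbf{123} (2013), 986--1003.

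\bibitem{Kw} M.~Kwa\'snicki,
\emph{Spectral analysis of subordinate Brownian motions on the half-line},
Studia Math. \textbf{206} (2011), 211--271.

\bibitem{LWX} C.~Li, L.~Wang, J.~Xie,
\emph{Asymptotic expansions of the fundamental solution for a mixed
local-nonlocal operator}, arXiv:2609.01403.

\bibitem{MN} C.~B.~Morrey, Jr., L.~Nirenberg,
\emph{On the analyticity of the solutions of linear elliptic systems of
partial differential equations}, Comm. Pure Appl. Math. \textbf{10} (1957),
271--290.

\bibitem{Sj} J.~Sj\"ostrand, \emph{Singularit\'es analytiques microlocales},
Ast\'erisque \textbf{95} (1982), 1--166.

\bibitem{SVWZ} X.~Su, E.~Valdinoci, Y.~Wei, J.~Zhang,
\emph{On some regularity properties of mixed local and nonlocal elliptic
equations}, arXiv:2411.09930.

\bibitem{WWZ} P.~Wang, L.~Wu, C.~Zhang,
\emph{Pointwise arbitrarily high-order interior estimates for mixed local and
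nonlocal elliptic equations}, arXiv:2606.08389.

\end{thebibliography}

\end{document}
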